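\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathsf g}
\newcommand{\F}{\mathsf F}
\newcommand{\rr}{\mathsf r}
\newcommand{\cd}{\mathsf c_d}
\newcommand{\W}{\mathcal W}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\lambda_\beta}
\newcommand{\car}{\Box}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Local laws for Coulomb gases by resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the local laws of Armstrong and Serfaty for Coulomb gases in dimension $d\ge2$ at any temperature. It uses no screening, no boundary value problems and no bootstrap on scales. The particles are resampled once, by a Markov kernel which preserves the background, and this reduces the local laws to a deterministic inequality proved by integration by parts. The estimates hold down to the length $\max(1,\beta^{-1/2})$ in every dimension, and up to a logarithmic distance from the boundary of the bulk.
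\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the problem}
Let $\g(x)=-\log|x|$ if $d=2$ and $\g(x)=|x|^{2-d}$ if $d\ge3$, so that $-\Delta\g=\cd\delta_0$. Given a density $\mu$ on $\R^d$ of total mass $N$, the Coulomb gas with background $\mu$ at inverse temperature $\beta>0$ is the probability measure
\begin{equation}\label{gibbs}
d\mathbb P(X)\propto e^{-\beta\F(X)}\,d\mu^{\otimes N}(X),\qquad
\F(X):=\frac12\iint_{x\ne y}\g(x-y)\,d(X-\mu)(x)\,d(X-\mu)(y).
\end{equation}
We write $X$ both for $(x_1,\dots,x_N)$ and for the measure $\sum_i\delta_{x_i}$, and $\E$ for the expectation under $\mathbb P$.

This is the usual gas in a confining potential $V$, seen at the microscopic scale. Indeed, that gas has density proportional to $\exp\big(-\beta N^{2/d-1}(\frac12\sum_{i\ne j}\g(x_i-x_j)+N\sum_iV(x_i))\big)$. For $\theta=\beta N^{2/d}$, its thermal equilibrium measure $\mu_\theta$ satisfies $V=-\g*\mu_\theta-\theta^{-1}\log\mu_\theta+\text{const}$. Substituting this for $V$ and dilating by $N^{1/d}$ gives \eqref{gibbs} with $\mu=\mu_\theta(N^{-1/d}\,\cdot)$.

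A \emph{local law} says that the energy in a cube is at most of the order of its volume, even if the cube is much smaller than the system. For energy minimizers in dimension two this goes back to \cite{RNS}. At positive temperature, mesoscopic laws for the energy and for the density were proved in dimension two in \cite{Le1} and \cite{BBNY}. Armstrong and Serfaty \cite[Theorem 1]{AS} reached the microscopic scale in all dimensions and at all temperatures. Their proof compares Dirichlet and Neumann energies through a screening construction, and descends from the macroscopic scale by induction. The same scheme is followed in the lectures \cite{Se} and, for Riesz gases, in \cite{PS}.

By isotropic averaging, Thoma \cite{T1,T2} obtained short proofs of \emph{upper} bounds on the number of points and of separation estimates. These hold at and below the scale $\beta^{-1/2}$ and up to the edge, but they do not bound the local energy or a deficit of points. Our purpose is to give a short proof of the whole of \cite[Theorem 1]{AS}.

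\subsection{Statement of the main result}
We assume that, for some set $\Sigma\subseteq\R^d$,
\begin{equation}\label{H1}
\mu\le\Lambda\ \text{ in }\R^d,\qquad \mu\ge m>0\ \text{ in }\Sigma,
\end{equation}
and, if $d=2$, that
\begin{equation}\label{H2}
\int\log(1+|x|)\,d\mu<\infty,\qquad\iint\g(x-y)\,d\mu(x)\,d\mu(y)\ge-C_0N^2\log N.
\end{equation}
Constants $C$ depend only on $d,m,\Lambda,C_0$ and may change from line to line. We set
\[
\lb:=\max(1,\beta^{-1/2}),\qquad\chi(\beta):=1+\one_{d=2}\max(-\log\beta,0).
\]
The localized energy $\F^{\car_R}$ is that of \cite{AS}. It is recalled in \eqref{Floc}.

\begin{theo}[Local laws]\label{main}
There is a constant $C$ such that the following holds. Let
\[
\Sigma_0:=\big\{x:\ \dist(x,\R^d\setminus\Sigma)\ge C\lb\log(2+N\lb^{-d})\big\},
\]
let $R\ge\rho\ge\lb$, and let $\car_R\subseteq\Sigma_0$ be a cube of side $R$.
\begin{enumerate}
\item (Energy)
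\begin{equation}\label{T1}
\big|\log\E\exp\big(\tfrac\beta2\F^{\car_R}\big)\big|\le C\beta\chi(\beta)R^d.
\end{equation}
\item (Number of points) The discrepancy $D:=X(\car_R)-\mu(\car_R)$ satisfies
\begin{align}
\log\E\exp\Big(\frac\beta CR^{2(1-d)}\rho^{d-1}D^2\Big)&\le C\beta\chi(\beta)\rho^d,\label{T2}\\
\log\E\exp\Big(\frac\beta C\frac{D^2}{R^{d-2}}\min\Big(1,\frac{|D|}{R^d}\Big)\Big)&\le C\beta\chi(\beta)R^d.\label{T3}
\end{align}
\item (Linear statistics) For every $1$-Lipschitz function $\varphi$ supported in $\car_R$,
\begin{equation}\label{T4}
\log\E\exp\Big(\frac\beta{CR^d}\Big(\int\varphi\,d(X-\mu)\Big)^2\Big)\le C\beta\chi(\beta)R^d\|\nabla\varphi\|_{L^\infty}^2.
\end{equation}
\item (Minimal distances) Let $\rr_i:=\min(\min_{j\ne i}|x_i-x_j|,\frac14)$. For every $i$,
\begin{equation}\label{T5}
\log\E\exp\big(\tfrac\beta2\g(\rr_i)\one_{x_i\in\Sigma_0}\big)\le C\beta\chi(\beta)\lb^d.
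\end{equation}
Moreover $\log\E\exp\big(\frac\beta2\max_i\g(\rr_i)\one_{x_i\in\car_R}\big)\le C\beta\chi(\beta)R^d$.
\end{enumerate}
\end{theo}

The left sides of \eqref{T2}--\eqref{T5} are nonnegative, so no absolute values are needed there.

\subsubsection*{Comments on the assumptions}
In the statement of \cite[Theorem 1]{AS} the bound $\mu\le\Lambda$ is written on $\Sigma$, but the proof uses it on all of $\R^d$ (see \cite[Section 3.3 and Appendix B]{AS}), and we read it that way. Some bound outside $\Sigma$ is necessary. If $d\ge3$ and half of the mass is shared equally among $N$ distant balls of radius $\ep\to0$, then each ball traps a particle and $\Sigma$ is left empty. The further hypothesis $\mu(\Sigma^c)\le CN/\log N$, made in \cite{AS} for $d=2$, is not needed here.

\subsubsection*{Comments on the result}
The theorem of \cite{AS} is the case
\[
\rho=\rho_\beta:=C\max\big(1,\beta^{-1/2}\chi(\beta)^{1/2},\beta^{\frac1{d-2}-1}\one_{d\ge5}\big)\ge\lb .
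\]
It concerns cubes in $\Sigma$ satisfying a condition which implies $\dist(\car_R,\partial\Sigma)\ge C\lb(N\lb^{-d})^{1/(3d)}$. Since $N\ge mR^d\ge m\lb^d$, such cubes lie in $\Sigma_0$ if this last constant is large enough. Hence Theorem \ref{main} contains \cite[Theorem 1]{AS}.

It also removes the third term of $\rho_\beta$, which is attributed in \cite{AS} to the method, and the logarithm in the second term. The required distance to the boundary is logarithmic in $N$ rather than a power. We do not treat the free energy expansion or the large deviations principle of \cite{AS}.

\subsection{Method of proof}
If a Markov kernel $T$ on $\R^d$ preserves $\mu$, then
\begin{equation}\label{master}
\E\,e^{\beta\GG_0}=1,\qquad\text{where }\ \GG_0:=\F+\frac1\beta\log\big(T^{\otimes N}e^{-\beta\F}\big),
\end{equation}
because $T^{\otimes N}e^{-\beta\F}$ and $e^{-\beta\F}$ have the same integral against $\mu^{\otimes N}$. It therefore suffices to find $T$ such that $\GG_0\ge\frac12\F^{\car_R}-C\chi(\beta)R^d$ for \emph{every} configuration.

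We describe the mechanism informally, ignoring self-energies. Let $b\simeq\min(1,\beta)$, and let $\omega$ be a weight which decays exponentially on a scale $L$. A particle at $x$ jumps at rate $A\omega(x)$ to a point drawn from $\omega\mu$, and $T$ is the resolvent of this process. We bound $\GG_0$ from below by the Gibbs variational principle, with a product trial state. If $\gamma$ is the mean charge of the optimal one and $h^\gamma$ is the potential of $\gamma-\mu$, the outcome is
\[
\GG_0\ge\frac1{2\cd}\int|\nabla(h^X-h^\gamma)|^2+\frac Ab\int\omega(e^\tau-1)\,d\gamma .
\]
Here $\tau=bh^\gamma-c$, with $c$ such that $\int\omega(e^{-\tau}-1)\,d\mu=0$. By Poisson's equation,
\[
\int\omega(e^\tau-1)\,d\gamma=\int\omega(e^\tau+e^{-\tau}-2)\,d\mu+\frac1{\cd b}\int\nabla\big(\omega(e^\tau-1)\big)\cdot\nabla\tau .
\]
The first term on the right absorbs the derivatives of $\omega$ once $bL^2$ is large, which explains the scale $\lb$. What remains controls the energy of $h^\gamma$ where $\omega\simeq1$, and the triangle inequality then controls that of $h^X$. For a large cube one adds the jump rates of several weights.

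Several ingredients are borrowed. Smearing the charges is Onsager's device \cite{On}, used for the electric energy as in \cite{RS}. The deduction of (2)--(4) from the energy follows \cite{RS,AS}. Combining an averaging operator with Jensen's inequality and superharmonicity is the isotropic averaging of \cite{Le2,T1,T2}, which is the closest earlier method. Product trial states are classical and appear in \cite{GZ,AS}. The quotient in \eqref{DV} is that of Donsker and Varadhan \cite{DV}; see \cite{Kr} for related uses of resolvents. The exponential weights are in the manner of Agmon \cite{Ag}. No result of these works is assumed.

\subsection{Outline of the paper}
Section \ref{s2} fixes notation and Section \ref{s3} proves three elementary lemmas. Section \ref{s4} contains the deterministic inequality and Section \ref{s5} the resampling. Theorem \ref{main} is deduced in Section \ref{s6}. Until the last step of that section, \emph{we assume that $\mu$ has compact support}.

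\section{Additional definitions}\label{s2}

\subsection{Smearing and splitting}
We write $u_\pm=\max(\pm u,0)$, and consider only configurations of distinct points. By Newton's theorem, the uniform probability on $\partial B(0,r)$ has potential $\min(\g,\g(r))$. So for any radial probability $\eta$ on the unit ball,
\begin{equation}\label{newton}
\g*\eta\le\g,\qquad0\le(\g-\g*\eta)*\mu\le C.
\end{equation}
Let $\sigma$ be the uniform probability on $\partial B(0,\frac14)$, and set
\[
k:=\sigma*\sigma,\qquad G:=\g*k,\qquad f:=\g-G,\qquad a_i:=\frac12\sum_{j\ne i}f(x_i-x_j).
\]
The measure $k$ has density proportional to $|x|^{-1}(1-4|x|^2)^{(d-3)/2}$ on $B(0,\frac12)$. The function $f$ is nonnegative, integrable, and zero for $|x|\ge\frac12$. The function $G$ is Lipschitz, $G\le G(0)=\g(\frac14)$, and
\begin{equation}\label{metric}
G(0)-G(x-y)\le\vartheta(x,y):=\g(\tfrac14)\one_{x\ne y}+\one_{d=2}\log(1+|x-y|).
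\end{equation}
Note that $\vartheta$ is a metric.

A \emph{charge} is a nonnegative, compactly supported measure $\gamma$ of mass $N$. Its smeared potential
\[
h^\gamma:=\g*(\sigma*\gamma-\mu)
\]
is bounded and Lipschitz, and $\nabla h^\gamma=O(|x|^{-d})$ by neutrality. Let
\begin{align*}
\mathcal F(\gamma)&:=\frac12\int G*\gamma\,d\gamma-\int\g*\mu\,d\gamma+\frac12\int\g*\mu\,d\mu\\
&\phantom{:}=\frac1{2\cd}\int|\nabla h^\gamma|^2-\int(\g-\g*\sigma)*\mu\,d\gamma .
\end{align*}
Writing $\g=G+f$ in the interaction between particles, we get
\begin{equation}\label{split}
\F(X)=\mathcal F(X)-\frac N2G(0)+\sum_ia_i\ \ge-CN.
\end{equation}

\subsection{Local energies}
We work with the nonnegative quantity
\[
\W(\Omega):=\frac1{2\cd}\int_\Omega|\nabla h^X|^2+\sum_{x_i\in\Omega}a_i .
\]
The energy of \cite{AS} in a cube $\car$ is defined as follows. If $x_i\in\car$ and $\dist(x_i,\partial\car)\ge\frac12$, let $\tilde\rr_i:=\frac14\min(1,\min_{j\ne i,\,x_j\in\car}|x_i-x_j|)$. Otherwise let $\tilde\rr_i:=\frac14$. Let $\tilde\sigma_i$ be the uniform probability on $\partial B(x_i,\tilde\rr_i)$ and $\tilde h:=\g*(\sum_i\tilde\sigma_i-\mu)$. Then
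\begin{equation}\label{Floc}
\F^\car:=\frac1{2\cd}\int_\car|\nabla\tilde h|^2-\sum_{x_i\in\car}\Big(\frac12\g(\tilde\rr_i)+\int\big(\g(x-x_i)-\g(\tilde\rr_i)\big)_+\,d\mu(x)\Big).
\end{equation}

\subsection{Weights}
We use two parameters $b$ and $L$ with
\begin{equation}\label{bL}
0<b\le1,\qquad L\ge4,\qquad bL^2\ge1,\qquad b\log L\le1 .
\end{equation}
They are chosen in Section \ref{s5}, and constants do not depend on them. Put
\[
n:=3+NL^{-d},\qquad\kappa:=1+\one_{d=2}\log L .
\]
A point $z$ is \emph{admissible} if $B(z,3L\log n)\subseteq\Sigma$. For such a point we define
\begin{gather*}
\omega(x):=\max\big(e^{-|x-z|/L},n^{-3}\big),\qquad
s(x):=\g(\tfrac14)+2+\frac{\one_{d=2}}{\pi L^2}\int_{B(z,L)}\log|x-y|\,dy,\\
w:=\omega e^{-bs},\qquad\zeta:=\omega-w,\qquad M:=\int\omega\,d\mu,
\end{gather*}
adding a subscript $z$ when needed. The factor $e^{-bs}$ will pay for the self-energy of the particles that jump.

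\section{Preliminary results}\label{s3}

\begin{lem}[Comparison of local energies]\label{comp}
For every cube $\car$, we have $-CX(\car)\le\F^\car\le\W(\car)$.
\end{lem}

\begin{proof}
The function $\tilde h-h^X$ is nonnegative, is supported inside $\car$, and has integral at most $CX(\car)$. Integrating by parts,
\[
\frac1{2\cd}\int_\car\big(|\nabla\tilde h|^2-|\nabla h^X|^2\big)=\frac12\sum_{i,j}\Big(\int\g*\tilde\sigma_i\,d\tilde\sigma_j-G(x_i-x_j)\Big)-\int(\tilde h-h^X)\,d\mu .
\]
The term $i=j$ equals $\g(\tilde\rr_i)-\g(\frac14)$. A term $i\ne j$ lies in $[0,f(x_i-x_j)]$ by Newton's theorem. It vanishes unless $|x_i-x_j|<\frac12$ and one of the two radii differs from $\frac14$, in which case both points are in $\car$. Inserting this into \eqref{Floc} and using \eqref{newton} gives both bounds.
\end{proof}

\begin{lem}[The weights]\label{weights}
For admissible $z$, we have $\vartheta(x,y)\le s(x)+s(y)$ and
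\begin{gather}
e^{bs(x)}\le C(1+|x-z|/L),\qquad|\nabla\log w|\le2/L,\qquad bw\le\zeta\le C\sigma*\zeta,\label{w1}\\
\Delta s\ge0,\qquad|\nabla\log\omega|^2+\Delta s\le CL^{-2}\mu,\qquad\int\Delta s+b\int w|\nabla s|^2\le C,\label{w2}\\
\int\zeta\,d\mu+\frac1b\int\frac{|\nabla\zeta|^2}w\le Cb\kappa L^d.\label{w3}
\end{gather}
In particular $w\ge1/C$ on $B(z,L)$.
\end{lem}

\begin{proof}
If $d\ge3$, then $s\ge1$ is constant. If $d=2$, then $\Delta s=2L^{-2}\one_{B(z,L)}$, $|\nabla s|\le1/\max(L,|x-z|)$, and
\[
1\le\g(\tfrac14)+\log(1+|x-z|)\le s(x)\le C+\log\max(L,|x-z|).
\]
This gives the bound on $\vartheta$ and, by \eqref{bL}, the first two bounds in \eqref{w1}. Since $e^{bs}-1\ge bs\ge b$, we have $\zeta\ge bw$ and $|\nabla\log\zeta|\le2/L$, which completes \eqref{w1}. For \eqref{w2}, note that $\nabla\omega$ and $\Delta s$ vanish outside $\Sigma$, and that $b\int e^{-bs}|\nabla s|^2=\int e^{-bs}\Delta s$.

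We have $\nabla\zeta=(1-e^{-bs})\nabla\omega+bw\nabla s$. Therefore
\[
\int\frac{|\nabla\zeta|^2}w\le\frac{2b}{L^2}\int s\,e^{bs}e^{-|x-z|/L}\,dx+2b^2\int w|\nabla s|^2\le Cb\kappa L^{d-2}\le Cb^2\kappa L^d .
\]
Finally $\zeta\le bs\,(e^{-|x-z|/L}+n^{-3})$, so it remains to check that $\int s\,d\mu\le C\kappa n^3L^d$. This is clear for $d\ge3$, as $N\le nL^d$. For $d=2$, \eqref{H1} and \eqref{H2} give
\begin{equation}\label{logplus}
\iint(\log|x-y|)_+\,d\mu(x)\,d\mu(y)\le CN^2\log(2N).
\end{equation}
Since $\mu\ge m$ on $B(z,L)$, we get $\int s\,d\mu\le CN+CL^{-2}N^2\log(2N)\le C\kappa n^3L^2$.
\end{proof}

Given a charge $\gamma$ and a constant $c$, we consider the once and twice smeared potentials
\begin{equation}\label{ttau}
t:=bh^\gamma-c,\qquad\tau:=b\,\g*(k*\gamma-\mu)-c .
\end{equation}
The next lemma compares them. It requires no upper bound on $\gamma$.

\begin{lem}[Harnack-type inequalities]\label{harnack}
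We have
\begin{equation}\label{h1}
\tau\le t,\qquad\sigma*t\le\tau+Cb,\qquad\sigma*t_-\le k*\tau_-+Cb,\qquad f*e^{-\tau}\le Ck*e^{-\tau},
\end{equation}
and
\begin{equation}\label{h2}
t_+(y)\le C\big(\tau_+(x)+k*\tau_-(x)+b\big)\qquad\text{if }|y-x|\le\tfrac14 .
\end{equation}
\end{lem}

\begin{proof}
Let $v:=b\,\g*(\gamma-\mu)-c$, and let $\eta$ be the uniform probability on $B(0,\frac18)$. By \eqref{newton} and $\g*\sigma\le\g*\eta$, we have $\tau\le t\le v$ and $t\le\eta*v$. Also by \eqref{newton}, each of $\sigma*t$, $k*v$, $\sigma*\tau$ and $\eta*\tau$ is at most $\tau+Cb$. In particular $t_-\le\tau_-\le\sigma*\tau_-+Cb$. Convolving this with $\sigma$ gives the third inequality in \eqref{h1}.

The density of $k$ is bounded below on $B(0,\frac38)$. Hence, for $|y-x|\le\frac14$,
\[
t(y)\le\eta*v_+(y)\le Ck*v_+(x)=C\,(k*v+k*v_-)(x)\le C\,(\tau_++k*\tau_-+b)(x),
\]
which is \eqref{h2}. Likewise, by Jensen's inequality, $e^{-\tau(y)}\le C\eta*e^{-\tau}(y)\le Ck*e^{-\tau}(x)$. This bounds the contribution of $B(x,\frac14)$ to $f*e^{-\tau}(x)$. For the rest, if $\frac14\le|y|<\frac12$, then $f(y)=\int(\g(y)-\g)_+\,dk\le Ck(\{|\cdot|>|y|\})$. This is at most a constant times the density of $k$ at $y$, since that density is radially decreasing for $d\ge3$ and bounded below for $d=2$.
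\end{proof}

\section{A weighted energy inequality}\label{s4}

In this section $z$ is an admissible point and $\gamma$ is a charge. We use the convex nondecreasing functions
\[
\Phi(u):=(e^u-1)_+,\qquad\Psi(u):=\Phi(u)-u_+ .
\]
They satisfy
\begin{equation}\label{elem}
\tfrac12u_+^2\le\Psi\le\Phi^2\le2e^u\Psi,\qquad\Phi\le2\Psi+1,\qquad\Psi(\lambda u)\le\lambda^2\Psi(u)\quad(0\le\lambda\le1).
\end{equation}
For a function $u$ we also write $[u]:=(u-bs-3\log n)_+$. The terms involving $[u]$, and the function $\hat h$ built from them below, are used only to prove \eqref{T3} for large cubes.

\begin{lem}\label{test}
If $u$ is a real multiple of $t$ or of $\tau$, then
\begin{gather}
\int we^u\Delta u\le\frac C{L^2}\int we^u\,d\mu,\label{test1}\\
I(u):=-\int w\Phi(u)\Delta u\ge\frac18\int\big(w|\nabla u_+|^2+|\nabla[u]|^2\big)-\frac C{L^2}\int w\Psi(u)\,d\mu-Cb.\label{test2}
\end{gather}
\end{lem}

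\begin{proof}
Let $Y:=\nabla(u-bs)$. For $P=e^u$ or $P=\Phi(u)$,
\[
-\int wP\Delta u=\int\nabla(wP)\cdot Y-b\int wP\Delta s .
\]
There is no term at infinity, since $P$ is bounded, $\nabla u=O(|x|^{-d})$ and $w\nabla s=o(|x|^{1-d})$. For $P=e^u$ we have
\[
\nabla(wP)\cdot Y=we^u(Y+\nabla\log\omega)\cdot Y\ge-\tfrac14we^u|\nabla\log\omega|^2,
\]
and \eqref{test1} follows from \eqref{w2}.

For $P=\Phi(u)$ only the set $\{u>0\}$ contributes. There $e^u-\Phi(u)=1$, so Young's inequality and \eqref{elem} give
\begin{align*}
\nabla(wP)\cdot Y&=w\big(e^uY+b\nabla s+\Phi(u)\nabla\log\omega\big)\cdot Y\\
&\ge\tfrac12we^u|Y|^2-b^2w|\nabla s|^2-2w\Psi(u)|\nabla\log\omega|^2 .
\end{align*}
Where $[u]>0$ we have $we^u\ge1$ and $\nabla[u]=Y$. Hence, on $\{u>0\}$,
\[
\tfrac12we^u|Y|^2\ge\tfrac14|\nabla[u]|^2+\tfrac18w|\nabla u|^2-\tfrac14b^2w|\nabla s|^2 .
\]
We conclude by \eqref{w2} and $\Phi\le2\Psi+1$.
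\end{proof}

\begin{prop}\label{det}
There are constants $C_1,L_0\ge4$ with the following property. Assume $bL^2\ge L_0^2$ and $C_1b\le\frac12$, and choose $c$ in \eqref{ttau} so that $\int we^{-\tau}d\mu=M$. Then
\begin{equation}\label{det1}
\int f*(we^{-\tau}\mu)\,d\gamma\le C_1M,
\end{equation}
and there is a Lipschitz function $\hat h$ with $|h^\gamma-\hat h|\le C(s+b^{-1}\log n)$ such that
\begin{equation}\label{det2}
(1-C_1b)\int w\big(1+\tau+\Psi(\tau)\big)\,d\gamma-\int\omega\,d\gamma\ge\frac bC\int\big(w|\nabla h^\gamma|^2+|\nabla\hat h|^2\big)-Cb\kappa L^d .
\end{equation}
\end{prop}

\begin{proof}
Recall that $-\Delta t=\cd b(\sigma*\gamma-\mu)$ and $-\Delta\tau=\cd b(k*\gamma-\mu)$. By \eqref{H1}, \eqref{w1} and \eqref{h1}, the left side of \eqref{det1} is at most $C\int we^{-\tau}d(k*\gamma)$. This is at most $CM$, by \eqref{test1} with $u=-\tau$ and $bL^2\ge1$. This proves \eqref{det1} and fixes $C_1$.

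For \eqref{det2}, let $\ep\in(0,\frac12]$ be chosen below, and set
\[
P_1:=\ep^{-1}\Phi(\ep t),\quad P_2:=\Phi(-t/2),\quad P_3:=\Phi(-\tau/2),\quad\Theta:=\sigma*(wP_1-wP_2)-k*(wP_3).
\]

\step{Step 1: a pointwise upper bound.} We claim that, for a suitable $\ep=\ep(d,\Lambda)$,
\begin{equation}\label{ptw}
\Theta\le w\big(\tau+\Psi(\tau)+Cb\big).
\end{equation}
Fix $x$, and let $p:=\frac12k*\tau_-(x)$ and $U:=\max(\tau(x),p,b)$. By Lemma \ref{harnack} there is $C_2\ge1$ such that $t_+\le C_2U$ on $\partial B(x,\frac14)$ and $\sigma*t_-(x)\le C_2U$. On $B(x,\frac12)$ we have $|w/w(x)-1|\le2/L\le\frac12$. Moreover $P_1=t_++\ep^{-1}\Psi(\ep t)$ and $P_2\ge\frac12t_-$, while $k*P_3(x)\ge p+\Psi(p)$ by Jensen's inequality. Thus, at the point $x$,
\[
\frac\Theta w\le\Big(\sigma*t_+-\frac12\sigma*t_--p\Big)+\frac{CU}L+\frac2\ep\Psi(C_2\ep U)-\frac12\Psi(p).
\]
By \eqref{h1}, the bracket is at most $\sigma*t+Cb\le\tau+Cb$. By \eqref{elem} and $L^{-2}\le b$, the second term is at most $\frac14\Psi(U)+Cb$. With $\ep:=1/(8C_2^2)$, the third is at most $\frac14\Psi(U)$. Since $\Psi(U)\le\Psi(\tau)+\Psi(p)+b$, we obtain \eqref{ptw}.

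\step{Step 2: an integrated lower bound.} Define
\[
\hat h:=\frac1b\big(c+\ep^{-1}[\ep t]-2[-t/2]\big),\qquad\mathcal D:=\int\big(w|\nabla h^\gamma|^2+|\nabla\hat h|^2\big).
\]
Then $b|h^\gamma-\hat h|\le\ep^{-1}(bs+3\log n)$, as required. The equations for $t$ and $\tau$, followed by \eqref{test2} and $\tau\le t$, give
\begin{align*}
\int\Theta\,d\gamma-\int w(P_1-P_2-P_3)\,d\mu&=\frac1{\cd b}\Big(\ep^{-2}I(\ep t)+2I(-t/2)+2I(-\tau/2)\Big)\\
&\ge\frac{b\,\mathcal D}{16\cd}-\frac{C_3}{bL^2}\int w\big(\Psi(\ep t)+\Psi(-\tau/2)\big)\,d\mu-C .
\end{align*}
We take $L_0^2\ge C_3$. Since $\tau\le t$, we have $P_1\ge\tau_++\Psi(\ep t)$ and $P_2\le P_3$. Distinguishing the two signs of $\tau$, we also have
\[
\tau_+-2\Phi(-\tau/2)+e^{-\tau}-1\ge\Phi(-\tau/2)^2\ge\Psi(-\tau/2).
\]
Hence $P_1-P_2-P_3\ge\Psi(\ep t)+\Psi(-\tau/2)-(e^{-\tau}-1)$. By the choice of $c$, $\int w(e^{-\tau}-1)\,d\mu=\int\zeta\,d\mu$. So \eqref{w3} yields
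\begin{equation}\label{intg}
\int\Theta\,d\gamma\ge\frac{b\,\mathcal D}{16\cd}-Cb\kappa L^d .
\end{equation}

\step{Step 3: conclusion.} By \eqref{ptw}, \eqref{intg} and $bw\le\zeta$, the left side of \eqref{det2} is at least
\[
\frac{b\,\mathcal D}{32\cd}-C\int\zeta\,d\gamma-Cb\kappa L^d .
\]
By \eqref{w1}, \eqref{w3} and the Cauchy--Schwarz inequality,
\[
\int\zeta\,d\gamma\le C\int\zeta\,d(\sigma*\gamma)=C\int\zeta\,d\mu+\frac C\cd\int\nabla\zeta\cdot\nabla h^\gamma\le Cb\kappa L^d+Cb\,(\kappa L^d\,\mathcal D)^{1/2}.
\]
Young's inequality finishes the proof.
\end{proof}

\section{Resampling and the main estimate}\label{s5}

We now fix
\[
b:=\min\Big(\beta,\frac1{2C_1},\frac1{2\log L_0}\Big),\qquad L:=L_0b^{-1/2}.
\]
Then \eqref{bL} and the hypotheses of Proposition \ref{det} hold. Moreover $\lb\le L\le C\lb$ and $\kappa\le C\chi(\beta)$.

\begin{prop}\label{key}
Let $Z$ be a finite set of admissible points and $\Omega:=\bigcup_{z\in Z}B(z,L)$. There is a measurable function $\GG$ of the configuration such that
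\begin{equation}\label{key1}
\GG\ge\tfrac12\W(\Omega),\qquad\log\E\,e^{\beta\GG}\le C\beta\chi(\beta)L^d\,\#Z .
\end{equation}
Moreover, for every configuration $X$ and every $z\in Z$ there is a Lipschitz function $\psi$ with
\begin{equation}\label{key2}
\int_{\R^d}|\nabla\psi|^2\le C\GG,\qquad|h^X-\psi|\le C(s_z+b^{-1}\log n).
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: the kernel.} For a constant $A$ chosen at the end, define
\[
K(x,dy):=A\sum_{z\in Z}\frac{\omega_z(x)\omega_z(y)}{M_z}\,d\mu(y),\qquad\bar\omega:=K1=A\sum_{z\in Z}\omega_z,
\]
and
\[
T:=(1+\bar\omega-K)^{-1}=\sum_{j\ge0}\Big(\frac1{1+\bar\omega}K\Big)^j\frac1{1+\bar\omega}.
\]
The series converges as an operator on bounded functions, since $\bar\omega$ is bounded. We have $T1=1$ because $(\bar\omega-K)1=0$. By symmetry $\int(\bar\omega-K)u\,d\mu=0$ for all bounded $u$, so $T$ preserves $\mu$. Thus \eqref{master} holds.

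Define $K'$ like $K$, with $w_z(x)w_z(y)$ in place of $\omega_z(x)\omega_z(y)$. Let $T':=(1+\bar\omega-K')^{-1}$, given by the same series with $K'$ in place of $K$. Lemma \ref{weights} gives $K'(x,dy)\le e^{-b\vartheta(x,y)}K(x,dy)$. The triangle inequality for $\vartheta$, applied to each term of the series, then gives
\begin{equation}\label{TT}
T'(x,dy)\le e^{-b\vartheta(x,y)}\,T(x,dy).
\end{equation}

\step{Step 2: the trial state.} Fix a configuration $X$. Let $\alpha$ be the function equal to $\frac12ba_i$ at $x_i$ and to $0$ elsewhere. To a charge $\gamma$ carried by the compact set $\supp\mu\cup\{x_1,\dots,x_N\}$ we associate
\[
\tau:=b\,\g*(k*\gamma-\mu),\qquad\phi:=e^{-\tau-\alpha},\qquad\nu_i(dy):=\frac{\phi(y)\,T'(x_i,dy)}{T'\phi(x_i)} .
\]
Such charges form a convex, weakly compact set. The map $\gamma\mapsto\sum_i\nu_i$ sends this set to itself, and is continuous because $G$ is continuous. By the Schauder--Tychonoff theorem we may fix $\gamma$ with $\gamma=\sum_i\nu_i$.

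Write $\nu_i=q_i\delta_{x_i}+\nu_i'$, where $\nu_i'$ has a bounded density, and put $\nu':=\sum_i\nu_i'$. For $z\in Z$, let $\tau_z:=\tau-c_z$ be normalized by $\int w_ze^{-\tau_z}d\mu=M_z$, and set
\[
J_z:=\int w_ze^{\tau_z+\alpha}\,d\gamma .
\]

We record two consequences of the resolvent equation. First, $T'(K'-\bar\omega)\phi=T'\phi-\phi$ and $K'\phi/\phi=A\sum_zw_ze^{\tau_z+\alpha}$. Since $\log y\ge1-1/y$,
\begin{equation}\label{DV}
\Gamma:=\sum_i\log\frac{T'\phi(x_i)}{\phi(x_i)}\ge\sum_i\frac{T'\phi(x_i)-\phi(x_i)}{T'\phi(x_i)}=\int\frac{(K'-\bar\omega)\phi}\phi\,d\gamma=A\sum_z\Big(J_z-\int\omega_z\,d\gamma\Big).
\end{equation}
Second, $T'=(1+T'K')(1+\bar\omega)^{-1}$, so that
\[
\nu'(dy)=\frac{\phi(y)}{1+\bar\omega(y)}\int\frac{K'(x,dy)}{\phi(x)}\,d\gamma(x)\le A\sum_z\frac{J_z}{M_z}\,w_z(y)e^{-\tau_z(y)}\,d\mu(y).
\]
By \eqref{det1}, this implies
\begin{equation}\label{short}
\int f*\nu'\,d\gamma\le C_1A\sum_zJ_z .
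\end{equation}

\step{Step 3: energy and entropy.} Let $\bar\F$ be the mean of $\F$ under $\nu_1\otimes\dots\otimes\nu_N$. Let $H\ge0$ be the relative entropy of this measure with respect to $T^{\otimes N}(X,\cdot)$. Jensen's inequality gives $\log T^{\otimes N}e^{-\beta\F}(X)\ge-\beta\bar\F-H$. Since $b\le\beta$,
\begin{equation}\label{var}
\GG_0(X)\ge\F(X)-\bar\F-H/b .
\end{equation}
Put $\mathcal V:=\sum_i\int\vartheta(x_i,y)\,d\nu_i(y)$. By \eqref{TT} and the definition of $\nu_i$,
\begin{equation}\label{ent}
H\le\int\log\phi\,d\gamma-\sum_i\log T'\phi(x_i)-b\mathcal V=\int(\tau+\alpha)\,d(X-\gamma)-\Gamma-b\mathcal V .
\end{equation}
Writing $\g=G+f$ as in \eqref{split}, we have
\begin{align}
\bar\F&=\mathcal F(\gamma)-\frac12\sum_i\int G*\nu_i\,d\nu_i+\frac12\sum_{i\ne j}\int f*\nu_i\,d\nu_j\notag\\
&\le\mathcal F(\gamma)-\frac N2G(0)+\mathcal V+\sum_iq_ia_i+\int f*\nu'\,d\gamma .\label{en}
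\end{align}
Here we used $G(0)-G(y-y')\le\vartheta(x_i,y)+\vartheta(x_i,y')$, which follows from \eqref{metric}, together with $f\ge0$ and $q_iq_j\le q_i$. Finally, since $\mathcal F$ is quadratic,
\[
\mathcal F(X)-\mathcal F(\gamma)=\frac1b\int\tau\,d(X-\gamma)+\frac1{2\cd}\int|\nabla(h^X-h^\gamma)|^2 .
\]
We insert this, \eqref{split}, \eqref{ent} and \eqref{en} into \eqref{var}. The terms in $\tau$ and $\mathcal V$ cancel, and $\int\alpha\,d(X-\gamma)=\frac b2\sum_i(1-q_i)a_i$. Using \eqref{DV} and \eqref{short}, we find
\begin{equation}\label{gain}
\GG_0\ge\frac1{2\cd}\int|\nabla(h^X-h^\gamma)|^2+\frac12\sum_i(1-q_i)a_i+\frac Ab\sum_z\Big((1-C_1b)J_z-\int\omega_z\,d\gamma\Big).
\end{equation}

\step{Step 4: conclusion.} Since $\alpha\ge0$, we have $e^{\tau_z+\alpha}\ge\alpha+1+\tau_z+\Psi(\tau_z)$. So \eqref{det2} gives
\[
\frac1b\Big((1-C_1b)J_z-\int\omega_z\,d\gamma\Big)\ge\frac14\sum_iw_z(x_i)q_ia_i+\frac1C\int\big(w_z|\nabla h^\gamma|^2+|\nabla\hat h_z|^2\big)-C\kappa L^d,
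\]
with $C$ independent of $A$. Recall that $\sum_zw_z\ge1/C$ on $\Omega$. Taking for $A$ a large constant, we deduce from \eqref{gain} that
\[
\GG:=\GG_0+C\kappa L^d\#Z\ge\frac1{2\cd}\int|\nabla(h^X-h^\gamma)|^2+\frac1{2\cd}\int_\Omega|\nabla h^\gamma|^2+\frac12\sum_{x_i\in\Omega}a_i+\sum_z\int|\nabla\hat h_z|^2 .
\]
Now \eqref{key1} follows from \eqref{master} and $|\xi|^2+|\xi'|^2\ge\frac12|\xi+\xi'|^2$. For \eqref{key2}, take $\psi:=h^X-h^\gamma+\hat h_z$.
\end{proof}

\section{Conclusion: proof of Theorem \ref{main}}\label{s6}

We write $\car_{R'}$ for the cube of side $R'$ concentric with $\car_R$, empty if $R'\le0$. Let $\ell_0:=\min(R,L\log n)\ge1$. Cover $\car_{R+2\ell_0}$ by at most $C(1+R/L)^d$ balls of radius $L$ centered in it. Their centers are admissible if the constant defining $\Sigma_0$ is large enough. Proposition \ref{key} provides $\GG$ with
\begin{equation}\label{G}
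\W(\car_{R+2\ell_0})\le2\GG,\qquad\log\E\,e^{\beta\GG}\le C\beta\chi(\beta)R^d .
\end{equation}
We will use repeatedly that $\log\E e^{\lambda Y}\le\lambda\log\E e^Y$ for $\lambda\in[0,1]$, and that
\begin{equation}\label{gauss}
\int\sigma*\varphi\,dX-\int\varphi\,d\mu=\frac1\cd\int\nabla\varphi\cdot\nabla h^X
\end{equation}
for Lipschitz $\varphi$ with compact support.

\step{Step 1: energy.} The upper bound in \eqref{T1} follows from Lemma \ref{comp} and \eqref{G}. Applying \eqref{gauss} to a cutoff equal to $1$ on $\car_{R+3/2}$ and supported in $\car_{R+2}$ gives
\begin{equation}\label{count}
X(\car_{R+1})\le CR^d+C(R^d\GG)^{1/2}.
\end{equation}
By Jensen's inequality $\E\,\GG\le C\chi(\beta)R^d$, and hence $\E X(\car_R)\le C\chi(\beta)R^d$. The lower bound in \eqref{T1} now follows from Lemma \ref{comp} and Jensen's inequality.

\step{Step 2: linear statistics.} We have $|\varphi-\sigma*\varphi|\le\|\nabla\varphi\|_{L^\infty}\one_{\car_{R+1}}$. So \eqref{gauss} and \eqref{count} give
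\[
\Big(\int\varphi\,d(X-\mu)\Big)^2\le C\|\nabla\varphi\|_{L^\infty}^2R^d(R^d+\GG).
\]
This yields \eqref{T4}, using $\lambda=\|\nabla\varphi\|_{L^\infty}^2$.

\step{Step 3: number of points.} For $1\le\ell\le R$ let $S_\ell:=\car_{R+2\ell}\setminus\car_{R-2\ell}$, which has volume at most $C\ell R^{d-1}$. Choose smooth functions $\varphi^\pm$ with
\[
\one_{\car_{R-2\ell}}\le\varphi^-\le\one_{\car_{R-\ell}},\qquad\one_{\car_{R+\ell}}\le\varphi^+\le\one_{\car_{R+2\ell}},\qquad\ell|\nabla\varphi^\pm|+\ell^2|\Delta\varphi^\pm|\le C .
\]
Then $\sigma*\varphi^-\le\one_{\car_R}\le\sigma*\varphi^+$, so \eqref{gauss} gives
\begin{equation}\label{disc}
|D|\le C\ell R^{d-1}+C\max_\pm\Big|\int\nabla\varphi^\pm\cdot\nabla h^X\Big|\le C\ell R^{d-1}+C\Big(\frac{R^{d-1}}\ell\,\W(S_\ell)\Big)^{1/2}.
\end{equation}
Take $\ell=1$ and apply Proposition \ref{key} to a covering of $S_1$ by $C(1+R/L)^{d-1}$ balls centered in $S_1$. We get
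\[
\log\E\exp\Big(\frac{\beta D^2}{CR^{d-1}}\Big)\le C\beta\chi(\beta)\lb R^{d-1},
\]
and \eqref{T2} follows, using $\lambda=(\rho/R)^{d-1}$.

To prove \eqref{T3}, we claim that
\begin{equation}\label{disc2}
|D|\le C_4\ell R^{d-1}+C\big(R^{d-1}\GG/\ell\big)^{1/2}\qquad\text{for all }\ell\in[1,R].
\end{equation}
For $\ell\le\ell_0$ this follows from \eqref{disc} and \eqref{G}. If $\ell>\ell_0$, then $\ell>L\log n$ and $S_\ell$ may leave $\Sigma$, so we use \eqref{key2} instead. By \eqref{w1} and $mR^d\le N$, we have $bs_z\le C\log n$ on $\car_{3R}$. Hence $|h^X-\psi|\le CL^2\log n\le C\ell^2$ there. The claim then follows from the first inequality in \eqref{disc} and
\[
\int\nabla\varphi^\pm\cdot\nabla h^X=\int\nabla\varphi^\pm\cdot\nabla\psi-\int(h^X-\psi)\Delta\varphi^\pm .
\]
If $|D|\ge2C_4R^{d-1}$, we take $\ell=\min(R,|D|/(2C_4R^{d-1}))$ in \eqref{disc2} and obtain
\[
\frac{D^2}{R^{d-2}}\min\Big(1,\frac{|D|}{R^d}\Big)\le C\GG .
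\]
Otherwise the left side is at most $CR^{d-1}$. This proves \eqref{T3}.

\step{Step 4: minimal distances.} Let $\xi_i:=\g(\rr_i)-\g(\frac14)\ge0$. If $x_i\in\car_R$ and $\xi_i>0$, then a nearest neighbor $x_j$ of $x_i$ lies in $\car_{R+1}$, and $\xi_i\le f(x_i-x_j)$ since $G\le\g(\frac14)$. Each unordered pair arises at most twice in this way. The sum of $f$ over the unordered pairs in $\car_{R+1}$ is at most $\W(\car_{R+1})\le2\GG$. As $y\mapsto e^y-1$ is superadditive on $[0,\infty)$,
\[
\max_{x_i\in\car_R}\xi_i\le2\GG,\qquad\sum_{x_i\in\car_R}\big(e^{\beta\xi_i/2}-1\big)\le2\big(e^{\beta\GG}-1\big).
\]
The first inequality gives the last assertion of the theorem. We apply the second to those cubes of a grid of side $\lb$ which meet $\Sigma_0$, as we may after increasing the constant defining $\Sigma_0$. There are at most $N/m$ such cubes. Since the particles are exchangeable,
\[
\E\exp\big(\tfrac\beta2\xi_i\one_{x_i\in\Sigma_0}\big)=1+\frac1N\E\sum_{x_j\in\Sigma_0}\big(e^{\beta\xi_j/2}-1\big)\le1+\frac2m\big(e^{C\beta\chi(\beta)\lb^d}-1\big).
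\]
This gives \eqref{T5}, because $1+a(e^y-1)\le e^{ay}$ for $a\ge1$ and $y\ge0$.

\step{Step 5: backgrounds with unbounded support.} Let $\mu_j$ be the restriction of $\mu$ to $B(0,j)$, normalized to have mass $N$. For large $j$ it satisfies \eqref{H1} with $2\Lambda$ and $\Sigma\cap B(0,j)$. It also satisfies \eqref{logplus} with four times the constant, and this was our only use of \eqref{H2}. The set $\Sigma_0$ is bounded because $\Sigma$ has finite volume, so it is unchanged for large $j$.

As $j\to\infty$, the energy $\F$ and the quantities in the theorem converge at every configuration; for $d=2$ this uses the logarithmic moment in \eqref{H2}. The normalizing constants in \eqref{gibbs} converge by dominated convergence, thanks to \eqref{split}. By Fatou's lemma all the upper bounds pass to the limit. So does the bound on $\E X(\car_R)$, which gives the lower bound in \eqref{T1} as before. \qed

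\end{document}
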